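\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=32truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vp}{\varphi}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Pic}{Pic}

\title[Weak Fano bundles on the quintic del Pezzo $3$-fold]
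{A short proof of the classification of rank two weak Fano bundles on the quintic del Pezzo threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Fukuoka, Hara and Ishikawa that lists the rank two weak Fano bundles on the del Pezzo threefold of degree five, together with their resolutions.
The resolutions are read off from a Beilinson spectral sequence, whose terms are determined by intersection numbers on the projectivization.
Neither a global generation theorem nor the theory of instanton bundles is used.
The stable examples with trivial determinant are all built from a pair of rational curves.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Following Langer \cite{Langer}, we call a vector bundle $\cE$ on a smooth projective variety $X$ \emph{weak Fano} if the anticanonical divisor of $\P_X(\cE)$ is nef and big.
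The rank $2$ weak Fano bundles on Fano $3$-folds of Picard rank $1$ are now known. Their classification was completed by Fukuoka, Hara and Ishikawa \cite{FHI20,FHI21,FHI25}, after earlier work of Yasutake and of Ishikawa (see \cite[Section~1.2]{FHI20}).

The present article concerns the del Pezzo $3$-fold $X$ of degree $5$, that is, a smooth linear section of $\mathrm{Gr}(2,5)$ of codimension $3$.
It carries the tautological subbundle $\cR$ of rank $2$ and the tautological quotient bundle $\cQ$ of rank $3$.
The main theorem of \cite{FHI21} describes all rank $2$ weak Fano bundles on $X$ in terms of these two bundles.

\subsection{Known Results}\label{subsec-known}
The hard cases of that theorem are those with $c_1(\cE)=0$ and $c_2(\cE)\in\{2,3,4\}$.
The proof in \cite{FHI21}, which is the only one we know of, relies there on the following results.
\begin{itemize}
\item The bundle $\cE(1)$ is globally generated, and $\cE$ is an instanton bundle \cite[Theorem~1.7 and Corollary~4.7]{FHI20}. This depends on the existence of smooth ladders on weak Mukai manifolds and on linear systems on K3 surfaces.
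\item Instanton bundles have monads \cite{Faenzi14,Kuznetsov}, and they are trivial on a general conic \cite{Sanna14}. For $c_2=3$, Sanna's study of jumping lines \cite{Sanna17} computes $\mathrm{Ext}^{\bullet}(\cR,\cE)$.
\item Examples are provided by Ulrich bundles \cite{Beauville} and by weak Fano blow-ups of $X$ along elliptic curves \cite{ACM}.
\end{itemize}
The resolutions are then obtained by computing mutations and Serre functors of subcategories of the derived category.

\subsection{Main Result}
We prove the theorem without any of the results just listed.

\begin{thm}[{\cite[Theorem~1.1]{FHI21}}]\label{mainthm}
A rank $2$ vector bundle on $X$ is weak Fano if and only if it is a twist by a line bundle of a bundle $\cE$ in the following list, in which all sequences are exact.
\[
\begin{array}{lll}
 & & (c_1,c_2)\\
\textup{(i)} & \cE\simeq\cO_X(1)\oplus\cO_X(-1) & (0,-5)\\
\textup{(ii)} & \cE\simeq\cO_X\oplus\cO_X(-1) & (-1,0)\\
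\textup{(iii)} & \cE\simeq\cO_X^{\oplus2} & (0,0)\\
\textup{(iv)} & \cE\simeq\cR & (-1,2)\\
\textup{(v)} & 0\to\cQ(-1)\to\cO_X\oplus\cR^{\oplus2}\to\cE\to0 & (0,1)\\
\textup{(vi)} & 0\to\cQ(-1)^{\oplus2}\to\cR^{\oplus4}\to\cE\to0 & (0,2)\\
\textup{(vii)} & 0\to\cO_X(-1)\oplus\cQ(-1)\to\cR^{\oplus5}\to\cO_X^{\oplus8}\to\cE(1)\to0 & (0,3)\\
\textup{(viii)} & 0\to\cO_X(-1)^{\oplus2}\to\cQ(-1)^{\oplus2}\to\cO_X^{\oplus6}\to\cE(1)\to0 & (0,4)
\end{array}
\]
Each of the eight cases occurs on every del Pezzo $3$-fold of degree $5$.
\end{thm}

\subsection{Strategy for Proof}
Besides general tools (vanishing theorems, Riemann--Roch and the Serre construction), we quote only standard facts about $X$ itself, which are listed in Section~\ref{subsec-X}.
The main one is Faenzi's resolution of the diagonal \cite{Faenzi05}, an explicit form of Orlov's exceptional collection \cite{Orlov}.
Spectral sequences of this kind are a familiar tool for classifying nef bundles; see Ohno \cite{Ohno}.

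Put $\cF=\cE(1)$. For $c_2\geq3$, the spectral sequence reduces the problem to counting morphisms $\cR^\vee\to\cF$ and $\cQ\to\cF$.
We regard these as sections of vector bundles on $\P_X(\cF)$, whose tautological divisor $\xi$ is nef and big.
If $c_2=3$, a pencil of morphisms $\cR^\vee\to\cF$ would cover a variety on which $\xi$ is big by surfaces on which it is not.
If $c_2=4$, a non-zero morphism from either bundle would give an effective cycle of negative degree against nef divisors.
For $c_2=2$, one morphism $\cR^\vee\to\cF$ and a count of linear forms give the only vanishing that is needed.
For existence, we apply the Serre construction to a union of two rational curves.
Reducible curves of genus one also appear in \cite{Beauville,FHI20}, where they are first smoothed; no smoothing is needed here.

We have kept some ideas of \cite{FHI21}, and prove them again in the form that we need.
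The easy cases (Propositions~\ref{prop-section} and \ref{prop-odd}) and Lemma~\ref{lem-two} adapt \cite[Propositions~2.3 and 3.2]{FHI21}.
The use of a conic in Lemma~\ref{lem-table} comes from \cite[Lemma~4.8]{FHI21}, and Lemma~\ref{lem-zero} is an elementary case of the inequality \cite[Lemma~4.11]{FHI21}.

\subsection{Organization of this article}
Section~\ref{sec-prelim} collects the facts about $X$ and treats bundles with a section.
Sections~\ref{sec-odd} and \ref{sec-even} classify the remaining bundles, with $c_1=-1$ and $c_1=0$ respectively.
Section~\ref{sec-exist} constructs the examples and finishes the proof.

\begin{NaC}
The base field is algebraically closed of characteristic zero, and $\P_X(\cE)=\operatorname{Proj}\operatorname{Sym}\cE$.
We write $H$ and $l$ for the numerical classes of a hyperplane section and of a line on $X$, and also for their pull-backs.
Chern classes are identified with integers by means of $H$ and $l$.
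A rank $2$ bundle is \emph{normalized} if $c_1\in\{0,-1\}$.
\end{NaC}

\section{Preliminaries}\label{sec-prelim}

\subsection{The quintic del Pezzo threefold}\label{subsec-X}
We use the following standard facts. See \cite[Sections~1 and 3]{Faenzi05} and \cite{Orlov} for (a)--(c), and \cite{FN} for (d).
\begin{enumerate}[(a)]
\item $\Pic X=\Z H$, $K_X=-2H$, $H^2=5l$ and $Hl=1$. Moreover $h^0(\cO_X(1))=7$, and line bundles on $X$ have no $H^1$ or $H^2$.
\item $\cR^\vee\simeq\cR(1)$ and $\cQ$ are globally generated, with total Chern classes $1+H+2l$ and $1+H+3l+[\mathrm{pt}]$.
\item $\RG(\cR)=0$, $h^0(\cR^\vee)=5$, $H^1(\cR^\vee)=H^1(\cQ)=0$ and $H^0(\cQ^\vee)=H^0(\cQ(-1))=0$. The last two vanishings say that $\cQ$ is slope stable.
\item The lines on $X$ cover $X$, and their Hilbert scheme is $\P^2$.
\end{enumerate}

\begin{thm}[{\cite[Theorem~4.1]{Faenzi05}}]\label{thm-diagonal}
The diagonal of $X\times X$ has a resolution
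\[
0\to\cO_X(-1)\boxtimes\cO_X(-1)\to\cR\boxtimes\cQ(-1)\to\cQ^\vee\boxtimes\cR\to\cO_{X\times X}\to\cO_\Delta\to0.
\]
\end{thm}

As on projective space, every coherent sheaf $\cG$ therefore has a spectral sequence whose $E_1$-page lies in the columns $p=-3,\dots,0$, with $q$-th row
\begin{equation}\label{eq-ss}
H^q(\cG(-1))\otimes\cO_X(-1)\to H^q(\cG\otimes\cR)\otimes\cQ(-1)\to H^q(\cG\otimes\cQ^\vee)\otimes\cR\to H^q(\cG)\otimes\cO_X .
\end{equation}
The terms $E_\infty^{p,q}$ vanish for $p+q\neq0$. The terms $E_\infty^{-q,q}$ are the graded pieces of a filtration of $\cG$, and the non-zero one with the largest $q$ is a quotient of $\cG$.

\begin{lem}\label{lem-two}
Let $\cG$ be a coherent sheaf of rank $r$ with $c_1(\cG)=c$.
If $\RG(\cG)=\RG(\cG(-1))=0$ and $\Hom(\cG,\cQ(-1))=0$, then there is an exact sequence
\[0\to\cQ(-1)^{\oplus(r+2c)}\to\cR^{\oplus(2r+3c)}\to\cG\to0.\]
\end{lem}
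\begin{proof}
Only the two middle columns of \eqref{eq-ss} can be non-zero, so $E_2=E_\infty$.
The term $E_2^{-2,2}$ is a quotient of $\cG$ and embeds in a sum of copies of $\cQ(-1)$, so it is zero.
Thus $E_1^{-2,1}\to E_1^{-1,1}$ is injective with cokernel $\cG$. The rank and $c_1$ determine the exponents.
\end{proof}

\subsection{Intersection numbers and vanishing}
Let $\cE$ be a normalized rank $2$ bundle with Chern classes $c_1,c_2$.
Let $\pi\colon P=\P_X(\cE)\to X$ be the projection and $\xi_\cE$ the tautological class. Set
\[
t=1-\frac{c_1}{2},\qquad \xi=-\frac12K_P=\xi_\cE+tH,\qquad n=c_2-\frac54c_1^2 .
\]
The Grothendieck relation reads $\xi^2=2H\xi-(n+5)l$, and it gives
\begin{equation}\label{eq-numbers}
\xi Hl=1,\qquad \xi^2l=2,\qquad \xi^3H=15-n,\qquad \xi^4=20-4n .
\end{equation}
Hence $\cE$ is weak Fano if and only if $\xi$ is nef and $n<5$.
In that case $\cE(2)$ is ample, because $t<2$. The Le Potier vanishing theorem \cite[Theorem~7.3.5]{Laz} then gives
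\begin{equation}\label{eq-LP}
H^q(\cE)=0\qquad(q\geq2).
\end{equation}

\subsection{Weak Fano bundles with a section}

\begin{prop}\label{prop-section}
A normalized rank $2$ weak Fano bundle $\cE$ with $H^0(\cE)\neq0$ is of type \textup{(i)}, \textup{(ii)}, \textup{(iii)} or \textup{(v)}.
\end{prop}
\begin{proof}
Take the largest $k\geq0$ with $H^0(\cE(-k))\neq0$. There is an exact sequence
\[0\to\cO_X(k)\to\cE\to\cI_Z(c_1-k)\to0,\]
where $Z$ is empty or a locally complete intersection curve.
Pull this back to the normalization of an integral curve $\Gamma\not\subset Z$.
We obtain a quotient line bundle of $\cE$ of degree at most $(c_1-k)\deg\Gamma$, and of smaller degree if $\Gamma$ meets $Z$.
Since $\xi$ is nef, this degree is at least $-t\deg\Gamma$.
Thus $k\leq1+c_1/2$, with strict inequality if $Z\neq\varnothing$.
If $Z=\varnothing$, the sequence splits and we get (i), (ii) or (iii).

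Otherwise $k=0$ and $c_2=\deg Z\geq1$. Since $\xi_\cE$ is effective,
\[0\leq\xi^3(\xi-tH)=20-4n-t(15-n).\]
For $c_1=-1$ this says $n\leq-1$, which contradicts $c_2\geq1$. For $c_1=0$ it says $c_2\leq5/3$, so $Z$ is a line.
Lemma~\ref{lem-two} applies to $\cI_Z$ and gives $0\to\cQ(-1)\to\cR^{\oplus2}\to\cI_Z\to0$.
As $H^1(\cR^\vee)=0$, the map $\cR^{\oplus2}\to\cI_Z$ lifts to $\cE$.
The resulting map $\cO_X\oplus\cR^{\oplus2}\to\cE$ is surjective with kernel $\cQ(-1)$, which is (v).
\end{proof}

\section{Stable weak Fano bundles with odd first Chern class}\label{sec-odd}

Recall that a normalized rank $2$ bundle $\cE$ with $H^0(\cE)=0$ is slope stable. Its slope exceeds the slope $-2/3$ of $\cQ(-1)$, so
\begin{equation}\label{eq-stable}
\Hom(\cE,\cQ(-1))=0 .
\end{equation}

\begin{prop}\label{prop-odd}
A rank $2$ weak Fano bundle $\cE$ with $c_1=-1$ and $H^0(\cE)=0$ is isomorphic to $\cR$.
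\end{prop}
\begin{proof}
Let $\rho\colon U\to\P^2$ be the universal line, $e\colon U\to X$ the evaluation map, and $L$ the pull-back of the class of a line in $\P^2$.
Since $\cE(2)$ is ample, $\cE$ restricts to $\cO\oplus\cO(-1)$ on every line.
Hence $\rho^*\rho_*e^*\cE$ is a line subbundle $\cO_U(-aL)$ of $e^*\cE$ for some $a\in\Z$, and the quotient is $\cO_U(aL-H)$.
The same holds for $\cR$, with an integer $b$. Taking second Chern classes gives
\[c_2\cdot e^*l=aHL-a^2L^2,\qquad 2\,e^*l=bHL-b^2L^2 .\]
Here $b\neq0$, as $e$ is surjective. The classes $HL$ and $L^2$ are independent, as $HL^2=1$ and $L^3=0$.
It follows that $c_2=2(a/b)=2(a/b)^2$, so $c_2\in\{0,2\}$.

By Riemann--Roch and \eqref{eq-LP}, $-h^1(\cE)=\chi(\cE)=1-c_2/2$. Thus $c_2=2$ and $\RG(\cE)=0$.
Serre duality gives $\RG(\cE(-1))=0$, and now \eqref{eq-stable} and Lemma~\ref{lem-two} give $\cE\simeq\cR$.
\end{proof}

\section{Stable weak Fano bundles with $c_1=0$}\label{sec-even}

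In this section $\cE$ is a rank $2$ weak Fano bundle with $c_1=0$ and $H^0(\cE)=0$.
Thus $n=c_2$, and $\cF:=\cE(1)$ is a nef bundle with tautological class $\xi$.

\begin{thm}\label{thm-even}
We have $n=2$, $3$ or $4$, and $\cE$ is of type \textup{(vi)}, \textup{(vii)} or \textup{(viii)} respectively.
\end{thm}

\subsection{Preliminary computations}
Since $\xi=K_P+3\xi$, the Kawamata--Viehweg vanishing theorem gives $H^q(\cF)=0$ for $q>0$.
By \eqref{eq-LP}, the only cohomology of $\cE$ is $H^1$. Riemann--Roch then gives
\[h^1(\cE)=n-2,\qquad h^0(\cF)=14-2n .\]
In particular $2\leq n\leq4$.

\begin{lem}\label{lem-table}
The bundles $\cF\otimes\cR$ and $\cF\otimes\cQ^\vee$ have no cohomology in degrees $\geq2$, and
\[\chi(\cF\otimes\cR)=10-3n,\qquad\chi(\cF\otimes\cQ^\vee)=20-5n .\]
\end{lem}
\begin{proof}
A general section of $\cR^\vee$ vanishes on a smooth conic $C$, and gives an exact sequence
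\[0\to\cE\to\cF\otimes\cR\to\cF\to\cF|_C\to0 .\]
The bundle $\cF|_C$ is nef of degree $4$ on $\P^1$, so it has $h^0=6$ and $h^1=0$. The assertions on $\cF\otimes\cR$ follow.

Now consider \eqref{eq-ss} for $\cG=\cF$. In the rows $q\geq2$, only the terms $E_1^{-1,q}$ can be non-zero.
They survive to $E_\infty$ and have positive total degree, so they vanish.
The alternating sum of the ranks is $\chi(\cF)-2\chi(\cF\otimes\cQ^\vee)+3\chi(\cF\otimes\cR)-\chi(\cE)=2$, which gives the last formula.
\end{proof}

Put $a_q=h^q(\cF\otimes\cR)$ and $b_q=h^q(\cF\otimes\cQ^\vee)$. The $E_1$-page for $\cF$ consists of the two rows
\begin{equation}\label{eq-page}
\begin{array}{lccccccc}
q=1:\quad & \cO_X(-1)^{\oplus(n-2)} &\to& \cQ(-1)^{\oplus a_1} &\to& \cR^{\oplus b_1} &\to& 0\\[2pt]
q=0:\quad & 0 &\to& \cQ(-1)^{\oplus a_0} &\to& \cR^{\oplus b_0} &\to& \cO_X^{\oplus(14-2n)} .
\end{array}
\end{equation}
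It remains to study $\Hom(\cR^\vee,\cF)$ and $\Hom(\cQ,\cF)$. We first note that
\begin{equation}\label{eq-generic}
\text{every non-zero map $\cR^\vee\to\cF$ or $\cQ\to\cF$ has generic rank $2$.}
\end{equation}
Indeed, an image of rank $1$ would have double dual $\cO_X(k)\subset\cF$. Here $k\geq1$ because $H^0(\cR)=H^0(\cQ^\vee)=0$, and this contradicts $H^0(\cE)=0$.

\begin{lem}\label{lem-zero}
Let $\cG$ be a reflexive sheaf of rank $2$ with $c_1(\cG)=1$, and let $\vp\colon\cG\to\cF$ be injective.
Over the locus where $\cG$ is locally free, $\vp$ defines a section $s_\vp$ of $\pi^*\cG^\vee(\xi)$. Let $Z_\vp\subset P$ be the closure of its zero scheme.
Then every component of $Z_\vp$ is a surface, and
\[0\leq\xi^2\cdot Z_\vp=5-3n+2c_2(\cG).\]
\end{lem}
\begin{proof}
Every component has codimension at most $2$.
As $\vp$ is generically surjective, a divisorial component would be $\pi^{-1}(T)$ for a surface $T$ on which $\vp$ vanishes.
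Then the non-zero section $\det\vp$ of $\cO_X(1)$ would vanish doubly along $T$, which is impossible since $\Pic X=\Z H$.
The sheaf $\cG$ is locally free outside finitely many points, and removing finitely many fibers of $\pi$ does not affect classes of $2$-cycles.
Hence $[Z_\vp]=\xi^2-H\xi+c_2(\cG)l$, and we conclude by \eqref{eq-numbers} and the nefness of $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-even} for $c_2=2$}
Here $\RG(\cE)=0$ and $a_0\geq4$. By \eqref{eq-generic}, the transpose of a non-zero map $\vp\colon\cR^\vee\to\cF$ gives an exact sequence
\[0\to\cE(-1)\to\cR\to\cT\to0 .\]
Thus $H^1(\cE(-1))\simeq H^0(\cT)$ and $h^0(\cT(1))=h^0(\cR^\vee)=5$.
The sheaf $\cT$ is supported on the integral hyperplane section $\{\det\vp=0\}$. It is pure, since it has a locally free resolution of length one.
So the only linear forms that annihilate a non-zero section of $\cT$ are the multiples of $\det\vp$, and such a section would give $h^0(\cT(1))\geq7-1=6$.
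Therefore $H^1(\cE(-1))=0$.
As $H^0(\cE(-1))=0$, Serre duality gives $\RG(\cE(-1))=0$. Now (vi) follows from \eqref{eq-stable} and Lemma~\ref{lem-two}. \qed

\subsection{Proof of Theorem~\ref{thm-even} for $c_2=3$}

\begin{lem}\label{lem-three}
If $n=3$, then $\dim\Hom(\cR^\vee,\cF)\leq1$.
\end{lem}
\begin{proof}
For every non-zero $\vp\colon\cR^\vee\to\cF$, Lemma~\ref{lem-zero} gives $\xi^2\cdot Z_\vp=0$. As $\xi$ is nef, $\xi^2\cdot Z=0$ for every component $Z$ of $Z_\vp$.

Suppose that $\vp_1$ and $\vp_2$ are linearly independent.
Let $Y$ be the union of the $Z_\vp$, where $\vp$ runs through their non-zero linear combinations.
Then $Y$ is the zero set of $s_{\vp_1}\wedge s_{\vp_2}\in H^0(\cO_P(2\xi-H))$.
So either $Y=P$, or $Y$ is the support of a divisor with $\xi^3(2\xi-H)=16-12>0$.
In both cases $\xi$ is nef and big on some irreducible component $Y_0$ of $Y$.
By Kodaira's lemma \cite[Corollary~2.2.7]{Laz}, $\xi|_{Y_0}\sim_{\mathbb{Q}}A+N$ for $\mathbb{Q}$-Cartier divisors $A$ and $N$, with $A$ ample and $N$ effective.

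Choose a point of $Y_0$ lying neither on $N$ nor on another component of $Y$.
It lies on a component $Z$ of some $Z_\vp$. Then $Z\subset Y_0$ and $Z\not\subset N$, so
$\xi^2\cdot Z\geq\xi\cdot A\cdot Z\geq A^2\cdot Z>0$, a contradiction.
\end{proof}

Since $a_0-a_1=1$, we get $(a_0,a_1)=(1,0)$.
The term $\cR^{\oplus b_1}$ of \eqref{eq-page} then survives as a quotient of the nef bundle $\cF$. Since $c_1(\cR)<0$, we get $(b_0,b_1)=(5,0)$.
So the upper row is just $\cO_X(-1)$, and the lower row is
\[\cQ(-1)\xrightarrow{\alpha}\cR^{\oplus5}\xrightarrow{\beta}\cO_X^{\oplus8}.\]
By convergence, $\alpha$ is injective, $d_2\colon\cO_X(-1)\to\Ker\beta/\Img\alpha$ is an isomorphism, and $\Cok\beta\simeq\cF$.
As $H^1(\cQ)=0$, we have $\Ker\beta\simeq\cO_X(-1)\oplus\cQ(-1)$. This is (vii). \qed

\subsection{Proof of Theorem~\ref{thm-even} for $c_2=4$}

\begin{lem}\label{lem-four}
If $n=4$, then $\Hom(\cR^\vee,\cF)=\Hom(\cQ,\cF)=0$.
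\end{lem}
\begin{proof}
The inequality of Lemma~\ref{lem-zero} now says $c_2(\cG)\geq4$. Since $c_2(\cR^\vee)=2$, the first space is zero.

Suppose that $\vp\colon\cQ\to\cF$ is non-zero, and put $\cG=(\Img\vp)^{\vee\vee}\subset\cF$.
By \eqref{eq-generic}, $\Ker\vp$ is reflexive of rank $1$, so it is a line bundle $\cO_X(k)$.
We have $k\leq0$ because $H^0(\cQ(-1))=0$, and $1-k=c_1(\cG)\leq c_1(\cF)=2$.
If $k=0$, then $c_1(\cG)=1$ and $c_2(\cG)\leq c_2(\Img\vp)=c_2(\cQ)=3$, which is excluded.
Hence $c_1(\cG)=c_1(\cF)$, so $\vp$ is surjective outside a closed set $\Gamma\subset X$ of dimension at most $1$.

The image of $\pi^*\cQ\to\cO_P(\xi)$ is $\cI_W(\xi)$ for a subscheme $W$ supported in $\pi^{-1}(\Gamma)$.
Let $\sigma\colon P'\to P$ be the blow-up of $W$, let $D$ be its exceptional Cartier divisor, and put $M=\xi-D$.
Then $\cO_{P'}(M)$ is a quotient of the pull-back of $\cQ$. So it is generated by $H^0(\cQ)$, and $\cQ^\vee(M)$ has a nowhere vanishing section, whence
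\begin{equation}\label{eq-c3}
0=c_3(\cQ^\vee(M))=M^3-HM^2+3lM-[\mathrm{pt}],
\end{equation}
where $[\mathrm{pt}]$ is pulled back from $X$.

Since $W$ has codimension at least $2$, we have $\sigma_*M=\xi$, and two general sections of $\cQ$ define members of $|\xi|$ that intersect in an effective $2$-cycle.
The corresponding members of $|M|$ intersect in a $2$-cycle with no component in $D$.
Thus $\xi^2-\sigma_*(M^2)$ is the class of an effective $2$-cycle supported on $W$.
Every surface in $\pi^{-1}(\Gamma)$ is the preimage of a curve, so
\[\sigma_*(M^2)=\xi^2-ml\qquad\text{for some }m\geq0 .\]
Now \eqref{eq-numbers} and \eqref{eq-c3} give
\[\xi^2M^2=4-2m,\qquad \xi M^3=\xi HM^2-3\,\xi lM+1=(11-m)-6+1=6-m .\]
Hence $\xi M^2D=\xi^2M^2-\xi M^3=-2-m<0$. This is impossible, since $\xi$ and $M$ are nef and $D$ is effective.
\end{proof}

By Lemmas~\ref{lem-table} and \ref{lem-four}, $(a_0,a_1)=(0,2)$ and $b_0=b_1=0$.
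So the upper row of \eqref{eq-page} is a map $\gamma\colon\cO_X(-1)^{\oplus2}\to\cQ(-1)^{\oplus2}$, and the lower row is just $\cO_X^{\oplus6}$.
By convergence, $\gamma$ is injective and $d_2\colon\Cok\gamma\to\cO_X^{\oplus6}$ is injective with cokernel $\cF$. This is (viii). \qed

\section{Existence of examples}\label{sec-exist}

We use the Serre construction in the following form \cite[Theorem~1.1]{Arrondo}.
Let $C\subset X$ be a locally complete intersection curve with $\omega_C\simeq\cO_C(k-2)$.
Since $H^2(\cO_X(-k))=0$, there is a rank $2$ vector bundle $\cG$ with $c_1(\cG)=k$ and $c_2(\cG)=\deg C$ that fits into
\begin{equation}\label{eq-serre}
0\to\cO_X\to\cG\to\cI_C(k)\to0 .
\end{equation}

\subsection{Bundles from pairs of rational curves}

\begin{prop}\label{prop-exist}
For each $n\in\{2,3,4\}$ there is a nef rank $2$ bundle $\cF$ on $X$ with $c_1(\cF)=2$ and $c_2(\cF)=n+5$.
\end{prop}
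\begin{proof}
\emph{Step 1: the curve.}
Two general hyperplane sections $S_1$ and $S_2$ meet transversally along a smooth elliptic curve $B$ of degree $5$.
Each $S_i$ is the blow-up of $\P^2$ at four points, no three of them collinear, and $B\sim H\sim-K_{S_i}$ on it.
Put $d_1=n+1$ and $d_2=4$. Let $\Lambda_i$ be the linear system on $S_i$ of conics through $6-d_i$ of the four points.
Its general member $C_i$ is a smooth rational curve of degree $d_i$ in $X$, and
\begin{equation}\label{eq-surface}
H^1(\cO_{S_i}(C_i-B))=0,\qquad H^1(\cO_{S_i}(H-C_i))=0 .
\end{equation}
The first vanishing holds because $C_i$ is nef and big.
The second holds because $H-C_i$ is the class of lines through the other $d_i-2\leq3$ points, which impose independent conditions on lines.
By the first, $\Lambda_i$ cuts out a complete linear system of degree $d_i\geq3$ on $B$.

Choose general points $p,q\in B$, and general members $C_i\in\Lambda_i$ through $p$ and $q$.
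Any two distinct points of $B$ impose independent conditions on $\Lambda_i$.
So these choices form an irreducible family dominating $\Lambda_i$, and each $C_i$ is a general member of $\Lambda_i$. We may thus assume the following.
\begin{enumerate}[(1)]
\item Each $C_i$ is smooth, rational and transversal to $B$ in $S_i$, and $C_1\cap C_2=\{p,q\}$.
For the last point, note that $C_2|_B-p-q$ moves in a complete linear system of degree $2$, which has no base point.
\item No irreducible curve $\Gamma\neq B$ on $S_1$ or $S_2$ satisfies $\Gamma|_B\leq C_j|_B-p-q$ for $j=1$ or $2$.
Indeed, the curves of degree $\delta\leq d_j-2$ on $S_1$ and $S_2$ lie in finitely many linear equivalence classes.
The divisors of $|C_j|_B|\simeq\P^{d_j-1}$ that contain a member of a fixed class of degree $\delta$ form a family of dimension $(\delta-1)+(d_j-\delta-1)=d_j-2$.
\end{enumerate}
At $p$ and at $q$, the tangent lines of $C_1$, $C_2$ and $B$ are independent.
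Hence $C=C_1\cup C_2$ is a nodal cycle of two rational curves, so $\omega_C\simeq\cO_C$. Moreover, the scheme $C\cap B$ is the reduced divisor
\[\Theta=C_1|_B+C_2|_B-p-q\]
of degree $n+3$. Let $\cF$ be the bundle \eqref{eq-serre} attached to $C$ and $k=2$. It has the required Chern classes.

\emph{Step 2: nefness.}
Put $S=S_1\cup S_2\in|2H|$. Since $\cI_{B/S}=\cO_{S_1}(-B)\oplus\cO_{S_2}(-B)$, restriction to $B$ gives
\[0\to\cO_{S_1}(H-C_1)\oplus\cO_{S_2}(H-C_2)\to\cI_{C/S}(2)\to\cO_B(2H-\Theta)\to0 .\]
By \eqref{eq-surface} and $H^1(\cO_X)=0$, the map $H^0(X,\cI_C(2))\to H^0(\cO_B(2H-\Theta))$ is surjective.
The last line bundle has degree $7-n\geq3$, so it is globally generated.
Therefore the linear system cut out on $B$ by the quadrics through $C$ has fixed divisor exactly $\Theta$.

Suppose that $\cI_C(2)$ is not globally generated at the generic point of an irreducible curve $\Gamma$.
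Then $\Gamma\neq B$. The equation of $S$ is a section of $\cI_C(2)$, so $\Gamma$ lies on exactly one $S_i$; let $S_j$ be the other.
At the generic point of $\Gamma$, the quotient of $\cI_C(2)$ by this section is $\cO_{S_i}(2H-C_i)$.
So every quadric through $C$ vanishes on the divisor $C_i+\Gamma$ of $S_i$, also when $\Gamma=C_i$.
Restricting to $B$ gives $C_i|_B+\Gamma|_B\leq\Theta$, that is, $\Gamma|_B\leq C_j|_B-p-q$. This contradicts (2).

By \eqref{eq-serre} and $H^1(\cO_X)=0$, the bundle $\cF$ is also globally generated at the generic point of every curve.
So every quotient line bundle of its pull-back to a smooth curve has a non-zero section, and $\cF$ is nef.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}
By Proposition~\ref{prop-section}, Proposition~\ref{prop-odd} and Theorem~\ref{thm-even}, every normalized rank $2$ weak Fano bundle is in the list.
Conversely, for each bundle $\cE$ in the list, $\cE(1)$ is globally generated and $n<5$. As $t\geq1$, the class $\xi$ is nef, so $\cE$ is weak Fano.

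The cases (i)--(iv) clearly occur.
Applying \eqref{eq-serre} to a line, with $k=0$, gives a bundle $\cE$ with $(c_1,c_2)=(0,1)$ such that $\cE(1)$ is globally generated.
For $n\in\{2,3,4\}$, Proposition~\ref{prop-exist} gives a bundle $\cE=\cF(-1)$ with $(c_1,c_2)=(0,n)$ such that $\cE(1)$ is nef.
These bundles are weak Fano by \eqref{eq-numbers}. By their Chern classes, they are of types (v)--(viii). \qed

\end{document}
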